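\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\LW}{\mathrm{LW}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}

\title{The Liquid Price of Anarchy up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study simultaneous first and second price auctions in which $n$ bidders have hard budgets and each item is cut into $h$ shares. Efficiency is measured by the ex-post Liquid Welfare, which caps a bidder's value at her budget in every outcome. Azar, Feldman, Gravin and Roytman showed that, for additive bidders, the {\em Liquid Price of Anarchy} (LPoA) of mixed and Bayesian Nash equilibria is $O(1+n/h)$, and at most $51.5$ when $h\ge n$.

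Our main result is an upper bound of $n/h+12$. This determines the LPoA up to an additive constant for all $n$ and $h$. The bound extends to subadditive bidders who do not overbid, and in first price auctions that break ties by a fixed order, a bound of $2n/h+22$ holds without this restriction. For additive bidders and $h/n\to\infty$, we show that the LPoA is at most $4$, and at most $3.06$ when ties are broken by a fixed order. We also prove a lower bound of $1+\sqrt2$, however finely the items are divided.
\end{abstract}

\section{Introduction}

Bidders in advertising exchanges and spectrum sales often cannot pay what their purchases are worth to them. Total value is then a poor measure of efficiency, since a bidder with an enormous value and almost no money is easily outbid. The {\em Liquid Welfare} of Dobzinski and Paes Leme~\cite{DL14} counts each bidder's value only up to her budget. The {\em Liquid Price of Anarchy} (LPoA) of an auction is the worst ratio between the optimal Liquid Welfare and the Liquid Welfare of an equilibrium.

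When the outcome is random, the cap can be applied in two ways. The {\em ex-ante} measure credits a bidder with $\min\{\E[v],B\}$, where $v$ is her realized value and $B$ her budget. The {\em ex-post} measure credits her with $\E[\min\{v,B\}]$, which is the amount she is, on average, both willing and able to pay. The ex-post measure is the more demanding one: a tiny chance of a huge prize can earn full credit ex ante and almost none ex post.

Azar, Feldman, Gravin and Roytman~\cite{AFGR15} studied the ex-post measure in simultaneous item auctions. They showed that with $n$ additive bidders and $h$ shares per item, the LPoA of mixed and Bayesian Nash equilibria is $\Theta(1+n/h)$, and at most $51.5$ when $h\ge n$. We know of no later improvement of this bound, and of no extension of it beyond additive valuations. This leaves the following question: \emph{How much Liquid Welfare can an equilibrium lose, and is the loss still bounded for general complement-free bidders?}

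\subsection*{Our Contributions}

All our upper bounds hold for Bayesian Nash equilibria, and hence for mixed Nash equilibria. As in~\cite{AFGR15}, bidders in second price auctions may not bid above their values or budgets.

\medskip
\noindent\textbf{Main theorem:} In first and second price auctions with additive bidders, the LPoA is at most $n/h+12$. The same bound holds for subadditive bidders who do not overbid. In first price auctions that break ties by a fixed order, every equilibrium with subadditive bidders has ratio at most $2n/h+22$.

\medskip
\noindent For additive bidders and many shares we obtain a much smaller constant.

\medskip
\noindent\textbf{Theorem:} In both formats, the LPoA for additive bidders is at most $4+O(n/h)$. It is at most $3.06+O(n/h)$ if ties are broken by a fixed order. Neither constant can be replaced by a number below $1+\sqrt2\approx2.414$.

\medskip
\noindent We make three comments on these results.
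\begin{enumerate}
\item An example from~\cite{AFGR15} has ratio $n/h$. So the worst case for additive bidders lies between $n/h$ and $n/h+12$, and the coefficient of $n/h$ is optimal. For $h\ge n$, the bound $51.5$ becomes $13$.
\item The tight ex-ante bounds are $2.188$ for first price auctions with fractionally-subadditive bidders~\cite{CKKLST25} and $2$ for second price auctions~\cite{KST26}. Our lower bound shows that dividing the items does not recover these guarantees ex post.
\item We do not determine the exact limit of the LPoA as $h/n\to\infty$. We also leave open the case of subadditive bidders who overbid in a first price auction with an arbitrary tie-breaking rule.
\end{enumerate}

\subsection*{Our Techniques}

The difficulty is that a bidder's utility may come from rare outcomes in which her value far exceeds her budget. Azar et al.\ handle this by a {\em boosting} deviation, in which she bids for a multiple of her expected share of each item. This relies on additivity.

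For subadditive bidders we instead bound the value of {\em every} bundle in terms of its expected price and the bidder's equilibrium utility. We cut the bundle into pieces that cost about half the budget. To each piece we apply the deviation of Feldman, Fu, Gravin and Lucier~\cite{FFGL13}, which bids a sample of the prices, after conditioning the sample to be affordable. It follows that a rare prize is valuable only if it is usually expensive, and so it can be charged to the prices.

For additive bidders we merge boosting and the move toward the optimum into one deviation, which bids a fixed quantile of each price. We then average over the quantile, in the spirit of the randomized deviations of Syrgkanis and Tardos~\cite{ST13}. The step from $4$ to $3.06$ uses the independence of the bids, as does work on single-item first price auctions~\cite{HTW18,JL23}.

\subsection*{Related Work}

Without budgets, the efficiency of simultaneous item auctions was studied in~\cite{CKS08,BR11,ST13,FFGL13}, among others. With budgets, Syrgkanis and Tardos~\cite{ST13} compare the {\em social} welfare of an equilibrium with the optimal Liquid Welfare. For pure equilibria with deterministic tie-breaking, the LPoA is $2$ for fractionally-subadditive bidders~\cite{AFGR15}, and Voudouris~\cite{V20} extended this to subadditive bidders.

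Most later work on randomized outcomes uses the ex-ante measure, which Caragiannis and Voudouris~\cite{CV16} applied to proportional allocation. Colini-Baldeschi et al.~\cite{CKKLST25} proved the bound $2.188$ for coarse correlated equilibria of first price auctions. Kroll, Sch\"afer and Tsikiridis~\cite{KST26} proved a bound of $3$ for first price auctions with subadditive bidders and of $2$ for second price auctions, with budgets that bind in expectation. These results need no shares. They do not imply ex-post guarantees, since without shares the ex-post LPoA is unbounded. The closest work to ours therefore remains~\cite{AFGR15}.

\section{Model and Preliminaries}

There are $n$ bidders and $m$ items, and each item consists of $h$ identical shares. Let $J$ be the set of all $mh$ shares. For a vector $x$ and $S\subseteq J$ we write $x(S)=\sum_{j\in S}x_j$.

The {\em type} of bidder $i$ is a budget $B_i\ge0$ and a valuation $v_i:2^J\to\mathbb R_{\ge0}$. Valuations are monotone, vanish on $\emptyset$, and are invariant under permuting the shares of an item. A valuation is {\em subadditive} if $v_i(S\cup S')\le v_i(S)+v_i(S')$ for all $S,S'$, and {\em additive} if equality holds for disjoint sets. Types are independent, and budgets have finite expectations.

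Each bidder bids on every share, and each share goes to a highest bidder. Ties are broken by a possibly randomized rule that looks only at the bids on that share. A {\em priority rule} breaks ties by a fixed order of the bidders. The winner pays her bid in a first price auction, and the highest other bid in a second price auction. Utility is value minus payment, or $-\infty$ if the payment exceeds the budget. A bid vector $b$ is {\em safe} for bidder $i$ if $b(S)\le\min\{v_i(S),B_i\}$ for all $S$. In second price auctions only safe vectors are allowed. In first price auctions there is no such restriction.

An {\em equilibrium} is a Bayesian Nash equilibrium: each type of each bidder randomizes over bid vectors that maximize her expected utility. Mixed Nash equilibria are the case of deterministic types.

\begin{defn}[Liquid Price of Anarchy]
Let $X_i$ be the set won by bidder $i$ in an equilibrium. Let $(S_i^*)_i$ be an allocation of the shares that maximizes $\sum_i\min\{v_i(S_i^*),B_i\}$ for the realized types. Put
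\[
\LW=\sum_i\E[\min\{v_i(X_i),B_i\}],\qquad \opt=\sum_i\E[\min\{v_i(S_i^*),B_i\}].
\]
The LPoA is the supremum of $\opt/\LW$ over equilibria.
\end{defn}

Let $M_j$ be the highest bid on share $j$ in the equilibrium, and let $W=\sum_j\E[M_j]$.

\begin{defn}[Conservative Equilibrium]
An equilibrium is {\em conservative} if, almost surely, the winning bids of each bidder $i$ sum to at most $\min\{v_i(X_i),B_i\}$. In that case $W\le\LW$.
\end{defn}

Second price equilibria are conservative by definition. So are first price equilibria with additive bidders: a bid above the value of a share that wins with positive probability can profitably be replaced by zero.

\paragraph{Prices.}
Bids may be arbitrary nonnegative reals or, as in~\cite{AFGR15}, multiples of a small $\eps>0$. In the first case fix any $\eps>0$. The {\em price} of share $j$ is $p_j=M_j+\eps$. We prove each upper bound $\gamma$ in the form
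\[
\opt\le\gamma\,(\LW+mh\eps).
\]
For real bids we then let $\eps\to0$. For discretized bids the bounds are to be read with this additive term.

The bids of the other bidders are independent of the type of bidder $i$. So when she deviates, we may draw the whole equilibrium profile afresh, including a dummy bid for her, and she wins every share $j$ on which she bids at least $p_j$.

Let $q_j(s)=\inf\{x:\Pr[p_j\le x]\ge s\}$ for $0<s<1$. Given a bidder's bid on share $j$, we write $t_j$ for the probability that this bid wins. Let $T_j$ be the value of $t_j$ for the bidder who actually wins $j$.

\begin{observation}\label{obs:rank}
Under a priority rule, there is a uniform random variable $\xi_j\in[0,1]$ such that $p_j=q_j(\xi_j)$ and $T_j\ge\xi_j$ almost surely.
\end{observation}
\begin{proof}
Order the pairs (bid, priority) lexicographically. Let $Z$ be the winning pair, $Z'$ an independent copy, and $U$ an independent uniform variable on $[0,1]$. Then $\xi_j=\Pr[Z'<Z\mid Z]+U\Pr[Z'=Z\mid Z]$ is uniform. We have $q_j(\xi_j)\le p_j$, and the two sides have the same law, so they agree almost surely. A bidder with pair $z$ wins exactly when all other pairs are below $z$. This has probability at least $\Pr[Z'\le z]$, so $T_j\ge\xi_j$.
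\end{proof}

\section{Main Result (Subadditive Bidders)}\label{sec:main}

\begin{thm}\label{thm:main}
Suppose that all valuations are subadditive.
\begin{enumerate}
\item[(a)] In first and second price auctions, the LPoA of conservative equilibria is at most $n/h+12$. This covers all second price equilibria, and all first price equilibria with additive bidders.
\item[(b)] In first price auctions with a priority rule, the LPoA of all equilibria is at most $2n/h+22$.
\end{enumerate}
\end{thm}

We begin by making the prices symmetric. Let $\pi$ be a uniformly random permutation of $J$ that maps each item to itself. Put $\tilde p_j=p_{\pi(j)}$ and $c_j=\E[\tilde p_j]$. The shares of an item have equal $c_j$, so
\[
c(J)=W+mh\eps,\qquad c_j\le\rho:=c(J)/h\quad\text{for all }j.
\]
Fix a bidder and her type $(v,B)$. Conditional on this type, let $u\ge0$ be her expected utility, $X$ the set she wins, and $L=\E[\min\{v(X),B\}]$.

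Our first lemma adapts the deviation of~\cite{FFGL13} to a hard budget. The removal of an overbid set in its proof is also taken from~\cite{BR11,FFGL13}.

\begin{lem}[Affordable price samples]\label{lem:sample}
Let $S\subseteq J$ and $w=\min\{v(S)/2,B\}$. If $c(S)<w$, then
\[
u\ge\frac{v(S)}2\Big(1-\frac{c(S)}w\Big).
\]
\end{lem}
\begin{proof}
The event $\mathcal E=\{\tilde p(S)\le w\}$ has positive probability. The bidder draws $\pi$, and independently draws $z$ from the law of $\tilde p$ conditioned on $\mathcal E$. She picks an inclusion-maximal $R\subseteq S$ with $v(R)\le z(R)$. She bids $z_j$ on share $\pi(j)$ for each $j\in S\setminus R$, and zero elsewhere.

These bids sum to at most $w\le B$. If a nonempty $R'\subseteq S\setminus R$ had $v(R')\le z(R')$, then by subadditivity $R\cup R'$ would contradict the maximality of $R$. So the bids are safe, and her utility is nonnegative in every outcome.

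Let $Y=\{j\in S:z_j\ge\tilde p_j\}$. She wins $\pi(Y\setminus R)$, so her utility is at least
\[
v(Y\setminus R)-z(S\setminus R)\ge v(Y)-v(R)-z(S\setminus R)\ge v(Y)-z(S).
\]
Given $\mathcal E$, the vectors $z$ and $\tilde p$ are independent and identically distributed. Exchanging them turns $Y$ into a set $Y'$ with $Y\cup Y'=S$. Hence $\E[v(Y)\mid\mathcal E]\ge v(S)/2$. Since $v(S)\ge2w$,
\[
u\ge\E\Big[\Big(\frac{v(S)}2-\tilde p(S)\Big)\mathbf 1_{\mathcal E}\Big]
\ge\frac{v(S)}{2w}\,\E\big[(w-\tilde p(S))^+\big]\ge\frac{v(S)}{2w}\,(w-c(S)).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:two}
For every $S\subseteq J$:
\begin{enumerate}
\item[(i)] $\min\{v(S),B\}\le\min\{2u,B\}+2c(S)$;
\item[(ii)] if $c(S)<B$, then $v(S)\le2\max\{u+c(S),\ uB/(B-c(S))\}$.
\end{enumerate}
\end{claim}
\begin{proof}
We always have $w\le u+c(S)$. This is trivial if $c(S)\ge w$, and otherwise follows from Lemma~\ref{lem:sample}. Since $\min\{v(S),B\}\le2w$, part (i) follows, and so does part (ii) when $w=v(S)/2$. When $w=B$, part (ii) is Lemma~\ref{lem:sample}.
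\end{proof}

Next we bound the value of bundles that the bidder cannot afford.

\begin{lem}[Splitting]\label{lem:split}
Suppose that $B=1$ and $\rho<1$, and let $\bar u=\max\{u,1/2\}$. Then every $S\subseteq J$ satisfies
\[
v(S)\le2u+\frac{8\bar u\,c(S)}{1-\rho}.
\]
\end{lem}
\begin{proof}
Split $S$ into pieces by adding shares one at a time, closing a piece as soon as its cost under $c$ reaches $(1-\rho)/2$. A closed piece has cost $x\in[\frac{1-\rho}2,\frac{1+\rho}2]$, so $4x(1-x)\ge1-\rho^2\ge1-\rho$. Therefore
\[
\frac u{1-x}\le\frac{4\bar ux}{1-\rho},\qquad u+x\le\bar u(1+2x)\le\frac{4\bar ux}{1-\rho}.
\]
By Claim~\ref{cl:two}(ii), the piece has value at most $8\bar ux/(1-\rho)$.

At most one piece is not closed. Its cost is some $x<1/2$, and both $u+x$ and $u/(1-x)$ are at most $u+2\bar ux$. So its value is at most $2u+4\bar ux$. Summing over the pieces and using subadditivity proves the lemma.
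\end{proof}

Applied to the bundles that the bidder actually wins, this bounds her utility.

\begin{lem}[Capped utility]\label{lem:capped}
$\min\{2u,B\}\le2L+8\,\E[c(X)]+\rho$.
\end{lem}
\begin{proof}
This is clear if $B\le\rho$. Otherwise rescale so that $B=1$. Let $\tau=\Pr[v(X)>1]$. The outcomes with $v(X)\le1$ contribute $L-\tau$ to $\E[v(X)]$. Applying Lemma~\ref{lem:split} to the other outcomes gives
\[
u\le\E[v(X)]\le(L-\tau)+2u\tau+\frac{8\bar u\,\E[c(X)]}{1-\rho}.
\]
Divide by $\bar u$, which is at least $1/2$ and at least $u$. Since $u/\bar u=\min\{2u,1\}$, we get $\min\{2u,1\}\le2L+8\,\E[c(X)]/(1-\rho)$. Now multiply by $1-\rho$ and use $\rho\min\{2u,1\}\le\rho$.
\end{proof}

A subadditive bidder in a first price auction may sometimes pay more than her bundle is worth, so $W\le\LW$ is not automatic. The following claim replaces it.

\begin{claim}\label{cl:rev}
Every first price equilibrium under a priority rule has $W\le2\,\LW$.
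\end{claim}
\begin{proof}
Fix a type and a best response $\beta$. Replacing the bids on a set $S$ by zero saves $\sum_{j\in S}t_j\beta_j$ in expectation and loses at most $v(S)$ in value. Hence $v(S)\ge\sum_{j\in S}t_j\beta_j$ for all $S$. Also $\beta(X)\le B$ almost surely. Thus $\min\{v(X),B\}\ge\sum_{j\in X}t_j\beta_j$. Summing over the bidders and using Observation~\ref{obs:rank},
\[
\LW\ge\sum_j\E[T_jM_j]\ge\sum_j\E[\xi_jM_j]\ge\frac12\sum_j\E[M_j].
\]
The last step holds because $M_j$ is a nondecreasing function of $\xi_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Claim~\ref{cl:two}(i) to $S_i^*$, and then Lemma~\ref{lem:capped}. Take expectations over the types and sum over the bidders. The sets $X_i$ are disjoint, and so are the sets $S_i^*$. Therefore
\[
\opt\le2\,\LW+8c(J)+n\rho+2c(J)=2\,\LW+\Big(10+\frac nh\Big)(W+mh\eps).
\]
Part (a) follows from $W\le\LW$, and part (b) from Claim~\ref{cl:rev}.
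\end{proof}

\section{Additive Bidders}\label{sec:add}

\begin{thm}\label{thm:add}
Suppose that all valuations are additive and $h\ge2$. Let $\kappa=1$ for first price and $\kappa=2$ for second price auctions. The LPoA is at most
\[
\frac h{h-1}\Big(C+\frac{4\kappa}3\cdot\frac nh\Big),
\]
where $C=4$ for every tie-breaking rule, and $C=3/(1-14^{-3/2})<3.06$ for priority rules.
\end{thm}

Fix a quantile $s\in(0,1)$, and put $P_j=q_j(s)$ and $r=s(1-1/h)$. A bid of $P_j$ wins share $j$ with probability at least $s$.

Fix also a bidder, her type $(v,B)$, and a bid vector $\beta$ that she uses as a best response. Write $v_j$ for her value for share $j$. Conditional on the type and on $\beta$, let $X$ be the set she wins, and define
\[
A=\{v(X)>B\},\qquad\tau=\Pr[A],\qquad a_j=\Pr[\{j\in X\}\cap A]\le\min\{t_j,\tau\},
\]
\[
N=\E\big[\min\{v(X),B\}-\beta(X)\big].
\]
The equilibrium is conservative, so $N\ge0$. For $y\in[0,1]^J$ write $v\cdot y=\sum_jv_jy_j$.

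\begin{lem}[Quantile deviation]\label{lem:quant}
For every $y\in[0,1]^J$,
\[
r\min\{B,v\cdot y\}\le N+\sum_j\min\{t_j,s\}\max\{P_j,\beta_j\}+s\sum_j\Big(y_j+\frac\kappa h\Big)P_j.
\]
\end{lem}
\begin{proof}
Suppose first that $\tau\ge r$. Outside $A$ we have $\beta(X)\le v(X)\le B$, so $\tau B\le N+\sum_ja_j\beta_j$. Multiplying by $r/\tau\le1$ gives $rB\le N+\sum_j\min\{t_j,r\}\beta_j$, which suffices in both formats.

Now let $\tau<r$. We treat first price auctions here and second price auctions in Appendix~\ref{app:second}. Define
\[
x_j=\frac{a_j+(r-\tau)y_j}s+\frac1h\in[0,1],\qquad\Pi=\sum_jx_jP_j.
\]
Since $a_j\le\min\{t_j,s\}$, it is enough to prove $r\min\{B,v\cdot y\}\le N+s\Pi$. This is clear if $\Pi>B$, so assume $\Pi\le B$.

From each item take the $\lfloor\sum x_j\rfloor$ shares with the smallest $P_j$, where the sum is over the shares of that item. Let $S$ be the set of shares taken. Then $P(S)\le\Pi$. The terms $1/h$ add up to one on each item and make up for the rounding, so
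\[
s\,v(S)\ge\sum_ja_jv_j+(r-\tau)\,v\cdot y.
\]
The bidder can safely bid $P_j$ on each $j\in S$ with $v_j\ge P_j$, and this gives her at least $s(v(S)-P(S))$. Her utility from $\beta$ equals $N-\tau B+\sum_ja_jv_j$. Since $\beta$ is a best response,
\[
N-\tau B+\sum_ja_jv_j\ge\sum_ja_jv_j+(r-\tau)\,v\cdot y-s\Pi.
\]
The terms $a_jv_j$, which may be arbitrarily large, cancel. Hence
\[
r\min\{B,v\cdot y\}\le\tau B+(r-\tau)\,v\cdot y\le N+s\Pi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:add}]
For each type of bidder $i$, let $y_j$ be the conditional probability that $j\in S_i^*$. By concavity, her conditional contribution to $\opt$ is at most $\min\{B,v\cdot y\}$.

Divide Lemma~\ref{lem:quant} by $s$, take expectations over types and bids, and sum over the bidders. The terms $N$ sum to $\LW-W$, and the terms $y_j$ sum to at most $1$ for each share. Since $\min\{t_j,s\}/s=t_j/\max\{s,t_j\}$, the middle term becomes an expectation over the winner of each share:
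\begin{equation}\label{eq:sum}
\Big(1-\frac1h\Big)\opt\le\frac{\LW-W}s+\sum_j\E\Big[\frac{\max\{P_j,p_j\}}{\max\{s,T_j\}}\Big]+\Big(1+\frac{\kappa n}h\Big)\sum_jP_j.
\end{equation}
Let $Q=\sum_jq_j$. This function is nondecreasing, and $\int_0^1Q=W+mh\eps$. Put $d(s,x)=s$ for a general tie-breaking rule and $d(s,x)=x$ for a priority rule. Using $\max\{s,T_j\}\ge s$ in the first case and Observation~\ref{obs:rank} in the second, \eqref{eq:sum} gives
\begin{equation}\label{eq:Q}
\Big(1-\frac1h\Big)\opt\le\frac{\LW-W}s+\Big(2+\frac{\kappa n}h\Big)Q(s)+\int_s^1\frac{Q(x)}{d(s,x)}\,dx.
\end{equation}

We average \eqref{eq:Q} over $s$ with a nonincreasing probability density $\mu$ on an interval $[s_0,1]$, where $s_0\le1/4$. We choose $\mu$ so that
\begin{equation}\label{eq:mu}
2\mu(x)+\int_{s_0}^x\frac{\mu(s)}{d(s,x)}\,ds=C\quad(s_0\le x\le1),\qquad K:=\int_{s_0}^1\frac{\mu(s)}s\,ds\le C.
\end{equation}
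For a general rule, take $s_0=1/4$ and $\mu(s)=s^{-1/2}$. The first integral in \eqref{eq:mu} is $4-2x^{-1/2}$, so $C=4$ and $K=2$. For a priority rule, take $s_0=1/14$, $\zeta=s_0^{3/2}$, $C=3/(1-\zeta)$ and
\[
\mu(s)=\frac C3\Big(1+\frac\zeta2\,s^{-3/2}\Big).
\]
Then $\int_{s_0}^x\mu=\frac C3(x-\zeta x^{-1/2})$. This shows that $\mu$ has total mass one and satisfies the identity in \eqref{eq:mu}. Moreover $K=\frac C3\big(\ln14+\frac{1-\zeta}3\big)<C$.

In both cases $\mu$ is nonincreasing and $Q$ is nondecreasing, so $\int_{s_0}^1\mu Q\le\frac1{1-s_0}\int_{s_0}^1Q\le\frac43\int_0^1Q$. The average of \eqref{eq:Q} therefore yields
\[
\Big(1-\frac1h\Big)\opt\le C(\LW-W)+\Big(C+\frac{4\kappa n}{3h}\Big)(W+mh\eps)\le\Big(C+\frac{4\kappa n}{3h}\Big)(\LW+mh\eps).\qedhere
\]
\end{proof}

\paragraph{Lower Bounds.}
The next theorem is proved in Appendix~\ref{app:lower}. Part (a) is the example of~\cite{AFGR15}, adapted to separate bids on the shares.

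\begin{thm}\label{thm:lower}
The following hold in both formats with additive bidders, even if the optimum must allocate whole items.
\begin{enumerate}
\item[(a)] For all $n\ge2h$, some game with randomized tie-breaking has LPoA at least $n/h$.
\item[(b)] For every $\delta>0$ and every $h$, some game with a priority rule has LPoA at least $1+\sqrt2-\delta$, with a number of bidders that depends only on $\delta$. This holds for Bayesian equilibria with real bids. It also holds for mixed Nash equilibria with discretized bids and $mh\eps\le\delta\,\LW$.
\end{enumerate}
\end{thm}

\section{Extensions}

\begin{rem}
The deviation in Lemma~\ref{lem:sample} does not depend on the bidder's equilibrium bid, and Theorem~\ref{thm:main}(a) does not use the independence of the bids. So with deterministic types, the bound $n/h+12$ also holds for conservative coarse correlated equilibria.
\end{rem}

\begin{rem}
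In the proof of Theorem~\ref{thm:main}, the shares serve only to bound the largest expected price. For indivisible items, the same proof with $\rho=\max_j\E[p_j]$ shows that every conservative equilibrium with subadditive bidders satisfies $\opt\le12\,\LW+n\max_j\E[M_j]$ when bids are real. Thus the loss is constant whenever no single item carries more than an $O(1/n)$ fraction of the expected winning bids.
\end{rem}

\appendix

\section{Second Price Auctions}\label{app:second}

We complete the proof of Lemma~\ref{lem:quant} for second price auctions and $\tau<r$. The bidder may now pay much less than she bids, so we let her keep some of her bids and choose the deviation by a linear program.

Recall that $\beta_j\le v_j$ and $\beta(J)\le B$. She wins $j$ outside $A$ with probability at least $(t_j-\tau)^+$, so $\E[\min\{v(X),B\}]\ge\tau B+\sum_j(t_j-\tau)^+v_j$. Subtracting $\sum_jt_j\beta_j$ gives
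\begin{equation}\label{eq:N}
N\ge\tau(B-\beta(J))+\sum_j\nu_j,\qquad\nu_j:=(\tau-t_j)^+\beta_j+(t_j-\tau)^+(v_j-\beta_j)\ge0.
\end{equation}

\paragraph{The deviation.}
Let $w_j\in[0,t_jv_j]$ be her expected utility from share $j$. Call $j$ {\em high} if $t_j\ge s$, and {\em low} otherwise. A low share has $\beta_j<P_j$. We give each share a list of (cost, utility) options. A high share has only the option $(\beta_j,w_j)$. A low share has the options
\[
(0,0),\qquad(\beta_j,w_j),\qquad\big(P_j,\ w_j+(s-t_j)(v_j-P_j)\big).
\]
Any choice of options with total cost at most $B$ has total utility at most $w(J)$. Indeed, bidding the cost is safe and earns at least the listed utility. The only exception is the third option when $v_j<P_j$, and then the second option is cheaper and better.

The linear relaxation of this choice problem has an optimal solution in which at most one share is split, and that share is split between two options. Rounding it to the cheaper option loses at most $s\max_jv_j\le\frac sh\,v(J)=(s-r)v(J)$. So the relaxation has value at most $w(J)+(s-r)v(J)$.

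By duality, this value equals $\lambda B+\sum_j\max(\text{utility}-\lambda\cdot\text{cost})$ for some $\lambda\ge0$, where each maximum is over the options of share $j$. Let $e_j$ be $w_j$ minus this maximum, and let $z_j=(s-r)+(r-\tau)y_j\le s-\tau$. Then
\begin{equation}\label{eq:dual}
\lambda B+(r-\tau)\,v\cdot y\le\sum_j(e_j+z_jv_j).
\end{equation}

\paragraph{Bounds for one share.}
We drop the index $j$. A high share has $e=\lambda\beta$ and $z\le s-\tau\le t-\tau$, so
\begin{equation}\label{eq:high}
e+zv\le\nu+(\lambda+s-\tau)\beta.
\end{equation}
For a low share, the three options give
\[
e\le tv,\qquad e\le\lambda\beta,\qquad e\le\lambda P-(s-t)(v-P).
\]
Let $z'=\min\{z,s-t\}$, $\theta=z'/(s-t)$ and $\bar\theta=(t+z')/s$, so that $0\le\theta\le\bar\theta\le1$. Mix the third inequality with the second, with weights $\theta$ and $1-\theta$. Then mix it with the first, with weights $\bar\theta$ and $1-\bar\theta$. This gives
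\begin{align}
e+z'v&\le\lambda\beta+\lambda\theta(P-\beta)+z'P,\label{eq:a}\\
e+z'v&\le\bar\theta(\lambda+s-t)P.\label{eq:b}
\end{align}
Since $z-z'\le(t-\tau)^+$, we also have
\begin{equation}\label{eq:c}
(z-z')v\le(t-\tau)^+(v-\beta)+(z-z')P.
\end{equation}

\paragraph{Case $\lambda\le\tau$.}
Adding $(\tau-\lambda)B$ to \eqref{eq:dual} gives
\[
r\min\{B,v\cdot y\}\le\tau(B-\beta(J))+\sum_j\big((\tau-\lambda)\beta_j+e_j+z_jv_j\big).
\]
By \eqref{eq:high}, a high share contributes at most $\nu+s\beta$. For a low share we use \eqref{eq:a}, \eqref{eq:c} and $\tau\theta\le\tau\bar\theta\le t+\tau z/s$. It contributes at most
\[
\nu+t\beta+\tau\theta(P-\beta)+zP\le\nu+tP+\Big(1+\frac\tau s\Big)zP\le\nu+tP+s\Big(y+\frac2h\Big)P.
\]
The last step uses $s-r=s/h$ and $(1+\tau/s)(r-\tau)\le s$. The lemma now follows from \eqref{eq:N}.

\paragraph{Case $\lambda>\tau$.}
We claim that every low share satisfies
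\[
e+z'v\le\lambda\bar\theta P+z'P+(s-\tau)\frac{tP}s+(\tau-t)^+\beta.
\]
If $\beta\le tP/s$, this follows from \eqref{eq:a}, because $(1-\theta)t/s+\theta=\bar\theta$. If $\beta>tP/s$, it follows from \eqref{eq:b}, because $\bar\theta(s-t)P\le z'P+(s-\tau)tP/s+(\tau-t)^+\beta$. Adding \eqref{eq:c}, we obtain
\begin{equation}\label{eq:low}
e+zv\le\nu+(\lambda+s-\tau)\frac{tP}s+\Big(1+\frac\lambda s\Big)zP.
\end{equation}
Let $D=\lambda+r-\tau\ge r$. The left side of \eqref{eq:dual} is at least $D\min\{B,v\cdot y\}$. Multiply \eqref{eq:dual} by $r/D\le1$ and note that
\[
\frac rD(\lambda+s-\tau)\le s,\qquad
\frac rD\Big(1+\frac\lambda s\Big)(r-\tau)\le s,\qquad
\frac rD\Big(1+\frac\lambda s\Big)(s-r)\le\frac{s+\tau}h\le\frac{2s}h.
\]
By \eqref{eq:high} and \eqref{eq:low}, a high share again contributes at most $\nu+s\beta$, and a low share at most $\nu+tP+s(y+2/h)P$. The lemma follows from \eqref{eq:N}.\qed

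\section{Lower Bounds}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
The items are $0,1,\dots,n$, and all budgets are $1$. Bidder $i$ values each share of item $0$ at $n+1$, values item $i$ at $1$ in total, and values nothing else. Ties on the shares of item $0$ are broken uniformly and independently. Ties on item $i$ are broken against bidder $i$.

Divide the bidders into $h$ groups whose sizes differ by at most one. Each group has at least two members. Group $\ell$ bids $1$ on share $\ell$ of item $0$ and zero elsewhere. Every bidder then has expected utility at least $1$.

A bidder who makes no bid of at least $1$ on item $0$ earns at most $1$. If she makes such a bid, it must equal $1$, and she cannot add another positive bid that could win. Doing otherwise would be unsafe in the second price auction, and would break her budget with positive probability in the first price auction. Moving to another share of item $0$ does not raise her chance of winning. So this is an equilibrium, with $\LW=h$ and $\opt=n$.
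\end{proof}

For part (b), a {\em block} is a set of $g$ items. A bid of {\em level} $x$ on a share of a block is a bid of $x/(gh)$, so level $x$ on the whole block costs $x$. Each bidder values all shares of a block equally.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b), Bayesian equilibria]
Let $\alpha=\sqrt2-1$, $k\ge2$ and $g\ge k+1$. There is one block, and there are the following bidders.
\begin{itemize}
\item An {\em owner} has value $\alpha$ for the block and budget $\alpha$. She loses all ties.
\item A {\em fixed} bidder has value $g$ and budget $\alpha$. She wins all ties.
\item Each of $k$ {\em random} bidders has value $g$. Her budget is $0$ with probability $\alpha^{1/k}$, and otherwise lies in $(\alpha,1]$, with $\Pr[B\le x]=x^{1/k}$ for $x\in[\alpha,1]$.
\end{itemize}
Everybody spreads her whole budget evenly over the shares, much like the constrained bidders of Che and Gale~\cite{CG98}. The winning level is distributed as the maximum of $\alpha$ and a uniform variable on $[0,1]$.

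We check that this is an equilibrium. The owner can win only by bidding above her value. For any other bidder, the bids that can win must fit within her budget. This is a rule of the second price auction. In the first price auction, all these bids win together when the other random bidders have budget zero. Let $\varphi(x)$ be her utility from bidding level $x$ on the whole block, ignoring the budget. The utility of any deviation is an average of $\varphi$ over the shares. By Jensen's inequality, it suffices to find a concave nondecreasing upper bound on $\varphi$ that is tight at her budget.

For the fixed bidder, $(g-\alpha)x$ is such a bound. For a random bidder, put $\theta=1-1/k$. We have $\varphi=0$ on $[0,\alpha]$ and $\varphi\le\varphi(1)$ beyond $1$. On $(\alpha,1]$, the function $\varphi(x)$ equals
\[
(g-x)x^\theta\qquad\text{or}\qquad(g-\alpha)\alpha^\theta+\int_\alpha^x(g-z)\,\theta z^{\theta-1}\,dz
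\]
in the first and second price auction, respectively. Both functions are concave and increasing on $[\alpha,1]$, and their slope at $\alpha$ is at most $(g-\alpha)\alpha^{\theta-1}$. Extending them linearly to the origin, and by a constant beyond $1$, gives the required bound.

The Liquid Welfare is the expected winning level, so $\LW=(1+\alpha^2)/2$. Giving one item to each bidder other than the owner, and the rest to the owner, shows that
\[
\opt\ge\alpha+\int_\alpha^1x^{1/k}\,dx+\alpha\Big(1-\frac{k+1}g\Big).
\]
As $k\to\infty$ and $g/k\to\infty$, this tends to $1+\alpha$. Finally, $2(1+\alpha)/(1+\alpha^2)=1+\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b), mixed Nash equilibria]
Take a large integer $H$, and let $a=\lfloor\alpha H\rfloor$, $g=H^2$ and $\eps=1/(gh)$. The allowed levels are then the nonnegative integers. The blocks are the points of the grid $\prod_{k=a+1}^H\{1,\dots,k\}$. Let $V\ge gH$ be large in terms of $H$. The bidders are as follows.
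\begin{itemize}
\item Each block has an owner, with value $a$ for that block and budget $a$. She bids level $a$ on it.
\item Each block has a bidder of {\em class} $a$, with value $V$ for that block and budget $a$. She bids level $a$ on it.
\item For $a<k\le H$, each grid line in direction $k$ has a bidder of class $k$. She has budget $k$ and value $V$ for each of the $k$ blocks on the line. She picks one of them uniformly at random and bids level $k$ on it.
\end{itemize}
All other values and bids are zero. Ties favor lower classes, and owners come last. For $a\le\ell\le H$, the winning level on a block is at most $\ell$ with probability $\prod_{k>\ell}(1-1/k)=\ell/H$.

Owners again have no profitable deviation. Consider a bidder of class $k$. With positive probability, every other bidder of class above $a$ avoids all the blocks she values, because two lines meet in at most one point. So in both formats, her bids on these blocks that can win must fit within her budget. It suffices to show that level $k$ maximizes her expected utility per unit of bid.

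A level $\ell\ge k$ wins with probability $\min\{\ell,H\}/H$, and her mean payment upon winning is nondecreasing in $\ell$. So no higher level is better. A level $\ell<k$ never wins if $\ell\le a$, and otherwise wins with probability
\[
\frac{\ell-1}H\cdot\frac k{k-1}<\frac\ell H.
\]
So for large $V$ no lower level is better either, and the profile is an equilibrium.

Each winner receives exactly one block and contributes her budget. The Liquid Welfare per block is therefore
\[
\frac{a^2}H+\sum_{k=a+1}^H\frac kH=(1+o(1))\,\frac{1+\alpha^2}2\,H.
\]
The budgets of the bidders other than owners add up to $H$ per block. In each block, give one item to each such bidder who values it, and the rest to the owner. This yields at least $H+a(1-1/H)$ per block. The ratio thus tends to $1+\sqrt2$ as $H\to\infty$. Moreover, $mh\eps$ equals the number of blocks, which is $O(\LW/H)$.
\end{proof}

\end{document}
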